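\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\law}{\mathscr{L}}
\newcommand{\dk}{d_{\mathrm K}}
\newcommand{\dw}{d_{\mathrm W}}
\newcommand{\dbw}{d_{\mathrm{BW}}}
\newcommand{\FW}{\mathcal F_{\mathrm W}}
\newcommand{\FBW}{\mathcal F_{\mathrm{BW}}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Pek\"oz--R\"ollin bounds for exponential
approximation and of the rate in Yaglom's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

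\begin{abstract}
Pek\"oz and R\"ollin bounded the error of exponential approximation in terms of
a coupling between a random variable and its equilibrium transform. We obtain
all parts of their theorem from one probability computed in two ways. No Stein
equation, smoothing or concentration inequality is needed, and the constant $12$
in the Kolmogorov bound becomes $2$. We also recover their rate $\log n/n$ in
Yaglom's theorem, with explicit constants, from a one-step recursion that uses
neither size-biased trees nor asymptotics for the survival probability.
\end{abstract}

\section{Introduction}

Exponential limits are usually explained by a lack of memory, and renewal theory
offers a way to measure it. The residual lifetime $W^e$ seen by a stationary
observer has the law of a fresh lifetime $W$ only in the exponential case. Error
bounds for the case where $W$ and $W^e$ are stochastically ordered were given by
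Daley (1988) and Brown (1990), among others. The main theorem of Pek\"oz and
R\"ollin (2011a), their Theorem~2.1, needs no ordering: any close coupling of
$W$ and $W^e$ gives Kolmogorov and Wasserstein bounds. They used it to obtain a
Wasserstein rate in the theorem of Yaglom (1947) on critical branching
processes, and it remains a working tool in that area [see Bai, Chen and Lin
(2026) and Chen, Gu and Zhao (2026)].

The proofs of this theorem known to us use Stein's method; see Ross (2011),
Section~5, for an account of the Wasserstein bound. One solves a differential
equation and estimates two derivatives of the solution. For the Kolmogorov
bound, Pek\"oz and R\"ollin also smooth the test functions, estimate the
increments of the smoothed solutions, apply a concentration inequality and solve
a recursive inequality for the distance. We replace all of this by the following
observation. If $\E W=1$ and $T$ is an independent standard exponential
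variable, then
\begin{equation}\label{id}
  \P[W^e\le x]-\P[T\le x]=\P[W^e+T\le x]-\P[W+T\le x]
  \qquad\text{for all $x$.}
\end{equation}
The left side is an approximation error and the right side compares two coupled
variables, so the bounds for $W^e$ can be read off. Those for $W$ follow by the
triangle inequality and a shift of $x$.

The identity \eqref{id} is elementary renewal theory, and we claim novelty only
for its use here. It can be viewed as the Stein equation evaluated at $W^e$, put
in a form that leaves no solution to estimate. Shifting $x$ to pass from a
transformed variable back to the original one is a device from zero-bias
Berry--Esseen bounds; see Chen, Goldstein and Shao (2011), Section~5.1.

The existing proofs of the Wasserstein rate in Yaglom's theorem couple $W$ and
$W^e$ on the size-biased tree of Lyons, Pemantle and Peres (1995); see Pek\"oz
and R\"ollin (2011a, 2011b) and Cardona-Tob\'on, Jaramillo and Palau (2023). The
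last paper points out that the original proof applies a mean-one theorem to a
variable whose mean is only close to one, and repairs this by quoting a refined
estimate of the survival probability. We instead split the conditioned process
at its first generation, as in Geiger (1999), and track the distance to
equilibrium. The required survival estimate comes out of the same recursion.

Section~\ref{sec:main} states the main theorem. For completeness it also
includes the second abstract theorem of Pek\"oz and R\"ollin, on Stein
couplings; for that result we keep their strategy and only shorten its
execution. Section~\ref{sec:app} treats random sums and Yaglom's theorem, and
Section~\ref{sec:proofs} contains the proofs of the two abstract theorems. No
result from the papers above is used in any proof.

\section{Main results}\label{sec:main}

Throughout, $T\sim\operatorname{Exp}(1)$ is independent of all other variables.
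Let $\FW$ be the set of $1$-Lipschitz functions on $\mathbb R$, and let $\FBW$
consist of those $h\in\FW$ with $|h|\le1$. The distances $\dw(X,Y)$ and
$\dbw(X,Y)$ between the laws of $X$ and $Y$ are the suprema of
$|\E h(X)-\E h(Y)|$ over these two sets, and
$\dk(X,Y)=\sup_x|\P[X\le x]-\P[Y\le x]|$. For integrable $X$ and $Y$ we use the
classical formulas [Vallender (1973)]
\begin{equation}\label{wass}
  \dw(X,Y)=\int_{\mathbb R}\bigl|\P[X\le x]-\P[Y\le x]\bigr|\,dx=\min\E|X-Y|,
\end{equation}
the minimum being over all couplings of the two laws.

\begin{definition}
For $X\ge0$ with $0<\E X<\infty$, a variable $X^e$ has the \emph{equilibrium
distribution} of $X$ if it has density $\P[X>y]/\E X$, $y\ge0$.
\end{definition}

By Fubini's theorem, this is equivalent to
\begin{equation}\label{eq}
  \E f(X)-f(0)=\E X\,\E f'(X^e)\qquad\text{for all Lipschitz $f$.}
\end{equation}
Note that $\E X^e=\E X^2/(2\E X)$, and that $cX^e$ has the equilibrium
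distribution of $cX$ for $c>0$.

The following is Theorem~2.1 of Pek\"oz and R\"ollin (2011a), except that they
have $12\beta$ in place of $2\beta$ in \eqref{a}.

\begin{theorem}\label{thm:main}
Suppose that $W\ge0$ has mean one and is coupled in any way with a variable
$W^e$ having its equilibrium distribution. Put $\Delta=W^e-W$. For every
$\beta>0$,
\begin{align}
  \dk(W,T)&\le2\beta+2\P[|\Delta|>\beta],\label{a}\\
  \dk(W^e,T)&\le\beta+\P[|\Delta|>\beta].\label{b}
\end{align}
When $\E W^2<\infty$, we also have
\begin{equation}\label{c}
  \dw(W,T)\le2\E|\Delta|,\qquad
  \dk(W^e,T)\le\E|\Delta|,\qquad
  \dw(W^e,T)\le\E|\Delta|.
\end{equation}
\end{theorem}

The second theorem concerns an adaptation of the Stein couplings of Chen and
R\"ollin (2010). Given random variables $W$, $W'$, $W''$ and $G$, write
$D=W'-W$ and $D'=W''-W$. For $\alpha,\beta,\beta'\ge0$ consider the events
$A=\{|G|\le\alpha,\,|D|\le\beta\}$ and $A'=A\cap\{|D'|\le\beta'\}$, and set
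\[
  r_1(\mathcal F)=\sup_{f\in\mathcal F,\,f(0)=0}
     \bigl|\E\{Gf(W')-Gf(W)-f(W)\}\bigr|,\qquad
  r_2=\E\bigl|\E(GD\mid W'')-1\bigr|,
\]
\[
  r_3=\E\{|GD|\,\I[|D|>1]\},\qquad r_4=\E\{|G|(D^2\wedge1)\},\qquad
  r_4'=\E\{|1-GD|(|D'|\wedge1)\},
\]
\[
  r_5=\E\{|GD|(1-\I[A])\},\qquad r_5'=\E\{|1-GD|(1-\I[A'])\}.
\]

\begin{theorem}\label{thm:stein}
If $W$, $W'$, $W''$, $G$ and $GD$ are integrable, then
\begin{align}
  \dw(W,T)&\le r_1(\FW)+r_2+2r_3+2r_4+2r_4',\label{d}\\
  \dk(W,T)&\le2\{r_1(\FBW)+r_2+r_5+r_5'\}
       +14(\alpha\beta+1)\beta'+7\alpha\beta^2.\label{e}
\end{align}
Moreover, $\dbw(W,T)$ obeys \eqref{d} with $2r_1(\FBW)$ in place of $r_1(\FW)$.
\end{theorem}

Theorem~2.2 of Pek\"oz and R\"ollin (2011a) has a further term
$2\E\{|1-GD|\,\I[|D'|>1]\}$ in \eqref{d}, and the constants $22$ and $12$ in
\eqref{e}.

\begin{remark}
They state the bound for $\dbw$ without the factor $2$ in front of
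$r_1(\FBW)$, but it cannot be omitted. Take $W=W''$ uniform on $[0,\ell]$,
$W'=W+1/4$ and $G=4$. Then $r_1(\FBW)\le1+2/\ell$, $r_4=1/4$ and all other terms
vanish, so their bound is at most $3/2+2/\ell$. However, $\dbw(W,T)\to2$ as
$\ell\to\infty$.
\end{remark}

\section{Applications}\label{sec:app}

For a nonnegative, square integrable $X$ with positive mean, write
$\delta(X)=\dw(X,X^e)$. By scaling and \eqref{wass}, the first bound in
\eqref{c} says that
\begin{equation}\label{scaled}
  \dw\bigl(X,(\E X)T\bigr)\le2\delta(X).
\end{equation}

\subsection{Random sums}

The coupling in the next lemma is the i.i.d.\ case of the one in Theorem~3.1 of
Pek\"oz and R\"ollin (2011a).

\begin{lemma}\label{lem:sum}
Let $S_j$ be the sum of the first $j$ terms of a sequence of independent copies
of $Y\ge0$, where $0<\E Y^2<\infty$. Let $K\ge1$ be an independent, square
integrable, integer valued variable, and let $\P[M=j]=\P[K\ge j]/\E K$ for
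$j\ge1$. Then
\begin{equation}\label{sum}
  \delta(S_K)\le\delta(Y)+\E Y\,\dw(K,M),\qquad
  \dw(K,M)\le\frac{(\E K-1)^2+\E\binom{K-1}{2}}{\E K}.
\end{equation}
\end{lemma}

\begin{proof}
Take pairs $(K,M)$ and $(Y,Y^e)$ attaining the minimum in \eqref{wass},
independent of each other and of $(S_j)$. For Lipschitz $f$, telescoping and
\eqref{eq} give
\[
  \E f(S_K)-f(0)=\sum_{j\ge1}\P[K\ge j]\,\E\{f(S_{j-1}+Y)-f(S_{j-1})\}
  =\E K\,\E Y\,\E f'(S_{M-1}+Y^e).
\]
Thus $S_{M-1}+Y^e$ has the equilibrium distribution of $S_K$, while $S_{K-1}+Y$
has the law of $S_K$. Their mean absolute difference is at most
$\E|Y-Y^e|+\E Y\,\E|K-M|$, which is the first bound. Next,
\[
  \E K\,\bigl(\P[K\ge j]-\P[M\ge j]\bigr)
  =(\E K-1)\P[K\ge j]-\sum_{i>j}\P[K\ge i].
\]
Summed over $j\ge2$, the two nonnegative terms on the right give $(\E K-1)^2$
and $\sum_{i\ge3}(i-2)\P[K\ge i]=\E\binom{K-1}{2}$. The second bound now follows
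from \eqref{wass}.
\end{proof}

\begin{example}[R\'enyi's theorem]
If $K$ is geometric with mean $1/p$, then $M$ has the law of $K$. For $\E Y=1$
we recover the known bound $\dw(pS_K,T)\le2p\,\delta(Y)$.
\end{example}

\subsection{Critical Galton--Watson branching process}

Consider a Galton--Watson process $(Z_n)$ with $Z_0=1$, $\E Z_1=1$ and
$\operatorname{Var}Z_1=\sigma^2>0$. Put $\theta=\P[Z_1\ge2]$, which is positive,
and $\gamma=\E\binom{Z_1}{3}$. The next result is an explicit form of
Theorem~3.3 of Pek\"oz and R\"ollin (2011a).

\begin{theorem}\label{thm:yaglom}
Assume $\E Z_1^3<\infty$, and let $Y_n$ have the law $\law(Z_n\mid Z_n>0)$. For
all $n\ge1$,
\[
  \dw\Bigl(\frac{2Y_n}{\sigma^2n},T\Bigr)
  \le\frac{4+6\theta^{-1}(\sigma^4+\gamma)(1+\log n)}{\sigma^2n}.
\]
\end{theorem}

\begin{proof}
Write $q_n=\P[Z_n>0]$, so that $\E Y_n=1/q_n$. Fix $n\ge0$, and let $B$ count
the members of generation $1$ whose line is alive in generation $n+1$. Given
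$Z_1$, it is binomial with parameters $Z_1$ and $q_n$. Hence
\[
  \E B=q_n,\qquad \E B(B-1)=\sigma^2q_n^2,\qquad \E\tbinom B3=\gamma q_n^3.
\]
By the branching property, $Y_{n+1}$ is distributed as a sum of $K$ independent
copies of $Y_n$, where $K$ is independent of the summands and has the law
$\law(B\mid B>0)$. Conditioning on $B>0$ cancels in the following ratios:
\[
  \E K\le\frac{\E K^2}{\E K}=\frac{\E B^2}{\E B}=1+\sigma^2q_n,\qquad
  \frac{\E\binom{K-1}2}{\E K}\le\frac{\E\binom K3}{\E K}
  =\frac{\E\binom B3}{\E B}=\gamma q_n^2.
\]
Lemma~\ref{lem:sum} therefore yields
\begin{equation}\label{rec}
  \delta(Y_{n+1})\le\delta(Y_n)+(\sigma^4+\gamma)q_n.
\end{equation}
The same decomposition gives $1/q_{n+1}=\E K/q_n$. Since
$\E K-1\ge\P[K\ge2]=\P[B\ge2]/q_{n+1}$ and $q_{n+1}\le q_n$,
\[
  \frac1{q_{n+1}}-\frac1{q_n}\ge\frac{\P[B\ge2]}{q_n^2}\ge\theta,
  \qquad\text{whence}\qquad q_n\le\frac1{\theta(n+1)}.
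\]
As $\delta(Y_0)=1/2$, summing \eqref{rec} shows that for $n\ge1$,
\begin{equation}\label{log}
  \delta(Y_n)\le\tfrac12+\theta^{-1}(\sigma^4+\gamma)(1+\log n).
\end{equation}
Finally, $\E Y_n^e=\E Z_n^2/(2\E Z_n)=(1+\sigma^2n)/2$, and the means of $Y_n$
and $Y_n^e$ differ by at most $\delta(Y_n)$. Thus
\begin{equation}\label{mean}
  \bigl|\E Y_n-\tfrac12\sigma^2n\bigr|\le\delta(Y_n)+\tfrac12.
\end{equation}
Together with \eqref{scaled}, this gives
$\dw(Y_n,\frac12\sigma^2nT)\le3\delta(Y_n)+\frac12$. Divide by $\sigma^2n/2$ and
insert \eqref{log}.
\end{proof}

\begin{remark}
Since $\E Y_n=1/q_n$, \eqref{log} and \eqref{mean} prove the survival estimate
$1/q_n=\sigma^2n/2+\mathrm O(\log n)$. If only $\sigma^2<\infty$ is assumed, the
inequality $\binom{K-1}2\le\min\{\binom K2,\binom K3\}$ lets us replace
$\gamma q_n$ in \eqref{rec} by $\E\min\{\binom{Z_1}2,q_n\binom{Z_1}3\}$, which
tends to zero by dominated convergence. Then $\delta(Y_n)=\mathrm o(n)$, and we
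obtain both Kolmogorov's estimate $nq_n\to2/\sigma^2$ and Yaglom's limit.
\end{remark}

\section{Proofs of main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $x\ge0$, conditioning on $T$ in the first probability below and on $W^e$ in
the second gives
\[
  \P[T\le x<W+T]=\int_0^x e^{-(x-y)}\,\P[W>y]\,dy=\P[W^e\le x<W^e+T].
\]
The left side equals $\P[T\le x]-\P[W+T\le x]$, and the right side equals
$\P[W^e\le x]-\P[W^e+T\le x]$. This proves \eqref{id}, which is trivial for
$x<0$.

Given $(W,W^e)$, the events $\{W^e+T\le x\}$ and $\{W+T\le x\}$ differ only when
$T$ lies in an interval of length $|\Delta|$. The density of $T$ is at most $1$,
so \eqref{id} gives
\[
  \dk(W^e,T)\le\E(|\Delta|\wedge1).
\]
This implies \eqref{b} and the second bound in \eqref{c}. By \eqref{id} and
\eqref{wass},
\[
  \dw(W^e,T)=\dw(W^e+T,W+T)\le\E|\Delta|,
\]
which is the third bound in \eqref{c}; the first follows by the triangle
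inequality. Lastly, with $p=\P[|\Delta|>\beta]$, \eqref{b} gives
\[
  \P[W\le x]\le\P[W^e\le x+\beta]+p\le\P[T\le x+\beta]+\beta+2p
  \le\P[T\le x]+2\beta+2p.
\]
The same chain with the events $\{W>x\}$, $\{W^e>x-\beta\}$, $\{T>x-\beta\}$ and
$\{T>x\}$ gives the opposite direction, and \eqref{a} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stein}]
We follow the decomposition and the smoothing argument of Pek\"oz and R\"ollin.
Writing the Stein solution as an expectation makes the estimates it needs
immediate. For Lipschitz $h$, put
\[
  k(w)=\E h(w+T)=e^w\int_w^\infty h(x)e^{-x}\,dx,\qquad f=k(0)-k,\qquad g=h-k.
\]
Then $f(0)=0$, $f'=g$ and $g-f=h-\E h(T)$. Let $U$ be an independent uniform
variable on $[0,1]$, so that $\E\{Gf(W')-Gf(W)\}=\E\{GD\,g(W+UD)\}$. Hence
\begin{align*}
  \E h(W)-\E h(T)={}&\E\{Gf(W')-Gf(W)-f(W)\}+\E\{(1-GD)g(W'')\}\\
  &+\E\{(1-GD)(g(W)-g(W''))\}+\E\{GD(g(W)-g(W+UD))\}.
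\end{align*}
In each case below $|g|\le1$, so the second term is at most $r_2$ in absolute
value.

If $h\in\FW$, then $|g|\le\E T=1$ and $g$ is $2$-Lipschitz. So $f\in\FW$ and
$|g(w+t)-g(w)|\le2(|t|\wedge1)$. The last two terms are bounded by $2r_4'$ and
$2r_3+2r_4$, which proves \eqref{d}. If $h\in\FBW$, then also $f/2\in\FBW$,
which gives the bound on $\dbw$.

For \eqref{e}, let $\kappa=\dk(W,T)$ and $\eps>0$. Take $h$ equal to $1$ on
$(-\infty,a]$, equal to $0$ on $[a+\eps,\infty)$ and linear in between. Now
$0\le k\le h\le1$, so $0\le g\le1$, $|k'|\le1$ and $f\in\FBW$. The variable $W$
falls in a given interval of length $\eps$ with probability at most
$\eps+2\kappa$. Hence, for $b\ge0$,
\[
  \E\sup_{|t|\le b}|g(W+t)-g(W)|
  \le b+\frac1\eps\int_{-b}^b\P[a<W+t\le a+\eps]\,dt
  \le b\Bigl(3+\frac{4\kappa}\eps\Bigr).
\]
Use this with $b=\beta'$ for the third term on $A'$ and, conditionally on $U$,
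with $b=U\beta$ for the fourth term on $A$. Off these events the increments of
$g$ are at most $1$. With $R=r_1(\FBW)+r_2+r_5+r_5'$ and
$L=(\alpha\beta+1)\beta'+\alpha\beta^2/2$, we obtain
$|\E h(W)-\E h(T)|\le R+L(3+4\kappa/\eps)$. Now $\E h(W)$ lies between
$\P[W\le a]$ and $\P[W\le a+\eps]$, and $\E h(T)$ is within $\eps/2$ of both
$\P[T\le a]$ and $\P[T\le a+\eps]$. Since $a\in\mathbb R$ is arbitrary,
\[
  \kappa\le\eps/2+R+3L+4L\kappa/\eps.
\]
For $\eps>8L$ this gives $\kappa\le\eps+2R+6L$, and letting $\eps\downarrow8L$
proves \eqref{e}.
\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

\textsc{Bai, T., Chen, X.} and \textsc{Lin, S.} (2026). Critical branching
random walks on $\mathbb Z^2$: local survival probabilities and Yaglom limit
theorems. arXiv:2609.15538.

\textsc{Brown, M.} (1990). Error bounds for exponential approximations of
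geometric convolutions. \emph{Ann. Probab.} \textbf{18} 1388--1402.

\textsc{Cardona-Tob\'on, N., Jaramillo, A.} and \textsc{Palau, S.} (2023). Rates
on Yaglom's limit for Galton--Watson processes in a varying environment.
arXiv:2305.11801.

\textsc{Chen, L. H. Y., Goldstein, L.} and \textsc{Shao, Q.-M.} (2011).
\emph{Normal Approximation by Stein's Method}. Springer, Heidelberg.

\textsc{Chen, L. H. Y.} and \textsc{R\"ollin, A.} (2010). Stein couplings for
normal approximation. arXiv:1003.6039.

\textsc{Chen, X., Gu, C.} and \textsc{Zhao, Z.} (2026). Branching random walk in
random environment. arXiv:2608.13084.

\textsc{Daley, D. J.} (1988). Tight bounds on the exponential approximation of
some aging distributions. \emph{Ann. Probab.} \textbf{16} 414--423.

\textsc{Geiger, J.} (1999). Elementary new proofs of classical limit theorems
for Galton--Watson processes. \emph{J. Appl. Probab.} \textbf{36} 301--309.

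\textsc{Lyons, R., Pemantle, R.} and \textsc{Peres, Y.} (1995). Conceptual
proofs of $L\log L$ criteria for mean behavior of branching processes.
\emph{Ann. Probab.} \textbf{23} 1125--1138.

\textsc{Pek\"oz, E. A.} and \textsc{R\"ollin, A.} (2011a). New rates for
exponential approximation and the theorems of R\'enyi and Yaglom.
\emph{Ann. Probab.} \textbf{39} 587--608.

\textsc{Pek\"oz, E. A.} and \textsc{R\"ollin, A.} (2011b). Exponential
approximation for the nearly critical Galton--Watson process and occupation
times of Markov chains. \emph{Electron. J. Probab.} \textbf{16} 1381--1393.

\textsc{Ross, N.} (2011). Fundamentals of Stein's method. \emph{Probab. Surv.}
\textbf{8} 210--293.

\textsc{Vallender, S. S.} (1973). Calculation of the Wasserstein distance
between probability distributions on the line. \emph{Theory Probab. Appl.}
\textbf{18} 784--786.

\textsc{Yaglom, A. M.} (1947). Certain limit theorems of the theory of branching
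random processes. \emph{Dokl. Akad. Nauk SSSR} \textbf{56} 795--798.

\endgroup
\end{document}
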